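\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extreme values between consecutive zeros]
{A short proof of the moment bounds for the \\ Riemann zeta-function at its relative extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milinovich's conditional upper and lower bounds for the moments of the maxima of $|\zeta(\frac12+it)|$ between consecutive zeros. Both are reduced to elementary inequalities for a single Dirichlet polynomial, and the argument stays on the critical line. The lower bound comes out with the correct order of magnitude and uses no upper bound for moments.
\end{abstract}

\maketitle


\section{Introduction}

List the positive ordinates of the non-trivial zeros of the Riemann zeta-function $\zeta(s)$ in non-decreasing order, with multiplicity, and let $\gamma^+$ be the term that follows $\gamma$. For a natural number $k$, we study the averages
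$$ \mathcal{M}_k(T)=\frac{1}{N(T)}\sum_{0<\gamma\le T} m_\gamma^{2k}, \qquad m_\gamma=\max_{\gamma\le t\le\gamma^+}\big|\zeta(\tfrac12+it)\big|. $$
The number of terms is given by the Riemann--von Mangoldt formula
\begin{equation}\label{N}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
\end{equation}

Under the Riemann hypothesis (RH), Milinovich \cite{M} proved that $(\log T)^{k^2-\varepsilon}\ll\mathcal{M}_k(T)\ll(\log T)^{k^2+\varepsilon}$. We give a simpler proof of his theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Suppose that RH holds. For every natural number $k$, every $\varepsilon>0$, and all sufficiently large $T$,
$$ (\log T)^{k^2}\ \ll_k\ \mathcal{M}_k(T)\ \ll_{k,\varepsilon}\ (\log T)^{k^2+\varepsilon}. $$
\end{theorem}

Apart from classical facts, we quote only Soundararajan's estimate \cite[Corollary A]{S} for the ordinary moments, which is also an input to \cite{M}: on RH, for $k>0$, $\varepsilon>0$ and large $T$,
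\begin{equation}\label{sound}
\int_0^T\big|\zeta(\tfrac12+it)\big|^{2k}\,dt\ \ll_{k,\varepsilon}\ T(\log T)^{k^2+\varepsilon}.
\end{equation}
We use it once, in the last step of the upper bound.

For $k=1$, Conrey and Ghosh \cite{CG} found an asymptotic formula on RH, and \cite{M} relies on it for that case. For $k\ge2$, Milinovich works with $\int|Z'Z^{2k-1}|$, where $Z$ is Hardy's function. He bounds the moments of $Z'$ through Cauchy's formula, controlling the moments of $\zeta(s)$ on either side of the critical line by a convexity theorem and the functional equation. He then bounds $\int (Z')^2Z^{2k-2}$ from below by contour integration, and interpolates between this and the upper bounds. Ivi\'c \cite{I} followed the same plan with Harper's sharp form \cite{H} of \eqref{sound}, removing both $\varepsilon$'s and treating short intervals. Curran and Heycock \cite{CH} determined the order of $\int|\zeta'\zeta^{2k-1}|$ on RH, again using Cauchy's formula and convexity for general $k$. Their lower bound comes from the rotation of the argument of $\zeta(\frac12+it)$, so it does not bound the variation of the modulus, which is what matters here.

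Two changes shorten the proof. For the lower bound, we replace the derivative of $Z^k$ by the difference $Z(t+h)^k-Z(t)^k$. The square of this difference is bounded \emph{pointwise} by twice the variation of $Z^{2k}$ on $[t,t+h]$. Hence no interpolation is needed, and $k=1$ is no longer exceptional. For the upper bound, we write the derivative of a partial sum of $\zeta(\frac12+it)$ as a combination of its real translates. This removes Cauchy's formula, the convexity theorem, and all moments off the critical line.


\section{Initial Manipulations}

From now on we assume RH, take $T$ to be large, and allow implied constants to depend on $k$. Put
$$ L=\log T \qquad\text{and}\qquad S(T)=\sum_{0<\gamma\le T}m_\gamma^{2k}. $$
By \eqref{N}, there is an absolute constant $C$ such that $N(T+C)>N(T)$ for all large $T$. Thus $\gamma^+-\gamma\ll1$, and so
\begin{equation}\label{crude}
\int_T^{3T}\big|\zeta(\tfrac12+it)\big|^{2k}\,dt\ \le\sum_{0<\gamma\le3T}(\gamma^+-\gamma)\,m_\gamma^{2k}\ \ll\ S(3T).
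\end{equation}

Hardy's function is the real-valued function $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$, where $\theta(t)=\Im\log\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. Stirling's formula gives
\begin{equation}\label{theta}
\theta'(t)=\tfrac12L+O(1)\qquad(T\le t\le3T).
\end{equation}
We recall why $|Z|$ has a single peak between consecutive zeros (see \cite[\S8.3]{E}). On RH, Hadamard's product shows that $(t^2+\frac14)\,|\Gamma(\frac14+\frac{it}2)|\,Z(t)$ is a constant multiple of $\prod_{\gamma>0}(1-t^2/\gamma^2)$. Hence, by Stirling's formula, for large $t$ with $Z(t)\ne0$,
$$ \frac{d^2}{dt^2}\log|Z(t)|=-\sum_{\gamma>0}\Big(\frac1{(t-\gamma)^2}+\frac1{(t+\gamma)^2}\Big)+O\Big(\frac1t\Big). $$
This is negative, because some $\gamma$ lies within $O(1)$ of $t$. So for large $\gamma$, the function $Z^{2k}$ rises from $0$ to $m_\gamma^{2k}$ on $[\gamma,\gamma^+]$ and then falls back to $0$. Writing $f=Z^k$, we obtain
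\begin{equation}\label{var}
\int_\gamma^{\gamma^+}|f(t)f'(t)|\,dt=m_\gamma^{2k},
\end{equation}
which holds trivially if $\gamma=\gamma^+$. This identity is also the starting point of \cite{M}.

For real $a$ and $b$ we have $(a-b)^2\le2\,\big|\,a|a|-b|b|\,\big|$. Indeed, $(a-b)^2\le|a^2-b^2|$ if $ab\ge0$, and $(a-b)^2\le2(a^2+b^2)$ otherwise. Since $(f|f|)'=2|f|f'$, it follows that
$$ \big(f(t+h)-f(t)\big)^2\le4\int_t^{t+h}|f(u)f'(u)|\,du\qquad(0<h\le1). $$
Integrating over $t$ and applying \eqref{var}, we reach the key inequality
\begin{equation}\label{key}
\int_T^{2T}\big(f(t+h)-f(t)\big)^2\,dt\ \le\ 4h\int_T^{3T}|f(u)f'(u)|\,du\ \le\ 4h\,S(3T).
\end{equation}

Finally, let
$$ D(t)=\sum_{n\le T}n^{-1/2-it}. $$
By \cite[Theorem 4.11]{T}, we have $\zeta(s)=\sum_{n\le T}n^{-s}-T^{1-s}/(1-s)+O(T^{-1/2})$ for $s=\frac12+it$ and $|t|\le4T$. Therefore
\begin{equation}\label{approx}
\zeta(\tfrac12+it)=D(t)+O(T^{-1/2})\qquad(T/2\le t\le4T).
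\end{equation}


\section{Auxiliary Theorems and the Proof of Theorem \ref{main}}

We need two inequalities for the polynomial $D$. Neither depends on RH, and they are proved in \S5 and \S6.

\begin{theorem}\label{lower}
For each natural number $k$, uniformly for $0\le h\le2\pi/L$,
$$ \int_T^{2T}\big|D(t)^k+D(t+h)^k\big|^2\,dt\ \gg\ TL^{k^2}. $$
\end{theorem}

\begin{theorem}\label{upper}
For each natural number $k$,
$$ \int_T^{3T}|D'(t)|\,|D(t)|^{2k-1}\,dt\ \ll\ T+L\int_{T/2}^{4T}|D(t)|^{2k}\,dt. $$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. Let $T<\gamma\le2T$, so that $[\gamma,\gamma^+]\subset[T,3T]$. By \eqref{approx} we have $D(\gamma)\ll1$. Using \eqref{approx} again, and integrating the derivative of $|D|^{2k}$ from $\gamma$, we get
$$ m_\gamma^{2k}\ \ll\ 1+\max_{\gamma\le t\le\gamma^+}|D(t)|^{2k}\ \ll\ 1+\int_\gamma^{\gamma^+}|D'(t)|\,|D(t)|^{2k-1}\,dt. $$
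Now sum over $\gamma$. By \eqref{N}, Theorem \ref{upper} and \eqref{approx},
\begin{equation}\label{transfer}
S(2T)-S(T)\ \ll\ TL+L\int_{T/2}^{4T}\big|\zeta(\tfrac12+it)\big|^{2k}\,dt.
\end{equation}
Inserting \eqref{sound} and adding dyadic ranges gives $S(T)\ll_\varepsilon TL^{k^2+1+\varepsilon}$.

For the lower bound, take $h=2\pi/(kL)$ and let $T\le t\le2T$. By \eqref{theta},
$$ k\theta(t+h)-k\theta(t)=\pi+O(h). $$
By \eqref{approx}, for $u=t$ and for $u=t+h$,
$$ D(u)^k=e^{-ik\theta(u)}f(u)+O\big(T^{-1/2}(1+|f(u)|)\big). $$
The two phases are nearly opposite, so adding these two formulas produces a difference:
$$ D(t)^k+D(t+h)^k=e^{-ik\theta(t)}\big(f(t)-f(t+h)\big)+O\Big(h\big(1+|f(t)|+|f(t+h)|\big)\Big). $$
Take the squared modulus and integrate over $[T,2T]$. We apply Theorem \ref{lower} to the left side, \eqref{key} to the main term, and \eqref{crude} to the error term. This gives
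$$ TL^{k^2}\ \ll\ h\,S(3T)+h^2\big(T+S(3T)\big)\ \ll\ \frac{S(3T)}{L}+\frac{T}{L^2}. $$
The last term is negligible, so $S(3T)\gg TL^{k^2+1}$. Replacing $T$ by $T/3$ gives $S(T)\gg TL^{k^2+1}$. Since $N(T)\asymp TL$, both bounds in the theorem follow.
\end{proof}

\noindent{\sc Remarks.}
\begin{enumerate}
\item Harper \cite{H} showed that, on RH, \eqref{sound} holds with $\varepsilon=0$. Using this in \eqref{transfer} recovers the sharp result $\mathcal{M}_k(T)\asymp(\log T)^{k^2}$ for every natural number $k$; compare \cite{I}.

\item Some estimate of the type \eqref{sound} is inherent in the upper bound. By \eqref{crude}, any proof of that bound also proves \eqref{sound} up to one factor of $\log T$.

\item Comparing values of $Z$ at points about $1/\log T$ apart is an old way of detecting zeros on the critical line; see Atkinson \cite{A}. Its use through \eqref{key} to bound the extrema from below appears to be new.
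\end{enumerate}


\section{Lemmas}

Each auxiliary theorem rests on one standard fact from Fourier analysis. Fix a smooth function $w\ge0$ on $\mathbb{R}$, supported in $[1,2]$, with $\int w=1$, and write
$$ \langle F,G\rangle=\frac1T\int_T^{2T}F(t)\,\overline{G(t)}\,w(t/T)\,dt. $$

\begin{lemma}\label{orth}
Let $F(t)=\sum_m a_mm^{-it}$ be a Dirichlet polynomial of any length, and let $G(t)=\sum_{n\le T^{1/4}}b_nn^{-it}$. If $\sum|a_m|$ and $\sum|b_n|$ are both $O(T^{k/2})$, then
$$ \langle F,G\rangle=\sum_{n\le T^{1/4}}a_n\overline{b_n}+O(1). $$
\end{lemma}

\begin{proof}
The pair $(m,n)$ contributes $a_m\overline{b_n}\int w(u)e^{-iuT\log(m/n)}\,du$. The integral equals $1$ if $m=n$. Otherwise $T|\log(m/n)|\ge T/(2n)\ge\frac12T^{3/4}$, and $2k$ integrations by parts show that the integral is $O(T^{-3k/2})$. These terms contribute $O(T^{-k/2})$ in total.
\end{proof}

The second lemma is a variant of the interpolation formula by which M.~Riesz \cite{R} proved Bernstein's inequality. The restricted frequency range of approximations to $\zeta(\frac12+it)$ has also been used to study maxima over short intervals; see \cite{AOR}.

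\begin{lemma}\label{riesz}
For all real $t$, with $j$ running over the odd integers of both signs,
$$ iD'(t)=\frac L2\,D(t)-\frac{2L}{\pi^2}\sum_{j\ \mathrm{odd}}\frac{D(t+\pi j/L)}{j^2}. $$
\end{lemma}

\begin{proof}
On $[-L,L]$ we have the absolutely convergent Fourier expansion
$$ |x|=\frac L2-\frac{2L}{\pi^2}\sum_{j\ \mathrm{odd}}\frac{e^{-\pi ijx/L}}{j^2}. $$
Set $x=\log n$, multiply by $n^{-1/2-it}$, and sum over $n\le T$.
\end{proof}


\section{Proof of Theorem \ref{lower}}

We compare $P(t)=D(t)^k+D(t+h)^k$ with a short initial segment of $D(t)^k$. This is the usual device for lower bounds of moments, as in \cite{CG0} and \cite{M}. Let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$, and put
$$ A(t)=\sum_{n\le T^{1/4}}\frac{d_k(n)}{n^{1/2+it}},\qquad Q=\sum_{n\le T^{1/4}}\frac{d_k(n)^2}{n}. $$
The classical estimate $\sum_{n\le x}d_k(n)^2/n\asymp(\log x)^{k^2}$, valid for $x\ge2$, gives $Q\gg L^{k^2}$.

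The coefficients of $D(t)^k$ are non-negative, have sum at most $(2\sqrt T)^k$, and agree with those of $A(t)$ for $n\le T^{1/4}$. Hence Lemma \ref{orth} gives $\langle A,A\rangle=Q+O(1)$ and
$$ \Re\langle P,A\rangle=\sum_{n\le T^{1/4}}\frac{d_k(n)^2}{n}\big(1+\cos(h\log n)\big)+O(1)\ \ge\ Q+O(1), $$
since $0\le h\log n\le\pi/2$ in this range. As $w$ is bounded and $\langle P-A,P-A\rangle\ge0$, we conclude that
$$ \frac1T\int_T^{2T}|P(t)|^2\,dt\ \gg\ \langle P,P\rangle\ \ge\ 2\Re\langle P,A\rangle-\langle A,A\rangle\ \ge\ Q+O(1)\ \gg\ L^{k^2}, $$
which is the required bound. \qed


\section{Proof of Theorem \ref{upper}}

Since $|D(t)|\le2\sqrt T$ for all real $t$, the terms with $|j|>T$ in Lemma \ref{riesz} contribute $O(L/\sqrt T)$. Thus
$$ |D'(t)|\ \ll\ 1+L\sum_{|j|\le T}\frac{|D(t+\pi j/L)|}{1+j^2}, $$
where $j$ now runs over all integers in the range. Multiply by $|D(t)|^{2k-1}$ and apply the inequality $ab^{2k-1}\le a^{2k}+b^{2k}$, valid for $a,b\ge0$, to each term. The resulting multiples of $|D(t)|^{2k}$ are absorbed by the term $j=0$, so
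$$ |D'(t)|\,|D(t)|^{2k-1}\ \ll\ 1+L\sum_{|j|\le T}\frac{|D(t+\pi j/L)|^{2k}}{1+j^2}. $$
If $T\le t\le3T$ and $|j|\le T$, then $t+\pi j/L$ lies in $[T/2,4T]$. Since $\sum_j(1+j^2)^{-1}$ converges, integrating over $T\le t\le3T$ proves the theorem. \qed


\begin{thebibliography}{99}

\bibitem{AOR} L.-P. Arguin, F. Ouimet and M. Radziwi\l\l, \emph{Moments of the Riemann zeta function on short intervals of the critical line}, Ann. Probab. \textbf{49} (2021), 3106--3141.

\bibitem{A} F. V. Atkinson, \emph{A mean value property of the Riemann zeta-function}, J. London Math. Soc. \textbf{23} (1948), 128--135.

\bibitem{CG0} J. B. Conrey and A. Ghosh, \emph{On mean values of the zeta-function}, Mathematika \textbf{31} (1984), 159--161.

\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{A mean value theorem for the Riemann zeta-function at its relative extrema on the critical line}, J. London Math. Soc. (2) \textbf{32} (1985), 193--202.

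\bibitem{CH} M. J. Curran and A. Heycock, \emph{Sharp bounds for joint moments of the Riemann zeta function}, arXiv:2403.00902.

\bibitem{E} H. M. Edwards, \emph{Riemann's Zeta Function}, Academic Press, New York, 1974.

\bibitem{H} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{I} A. Ivi\'c, \emph{On certain moments of Hardy's function $Z(t)$ over short intervals}, arXiv:1612.01698.

\bibitem{M} M. B. Milinovich, \emph{Moments of the Riemann zeta-function at its relative extrema on the critical line}, Bull. London Math. Soc. \textbf{43} (2011), 1119--1129.

\bibitem{R} M. Riesz, \emph{Eine trigonometrische Interpolationsformel und einige Ungleichungen f\"ur Polynome}, Jahresber. Deutsch. Math.-Verein. \textbf{23} (1914), 354--368.

\bibitem{S} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

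\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
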